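# Gauss' law and the centre of the Maxwell algebra: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders, Dappiaggi and Hack computed the degenerate observables of the Maxwell $p$-form field on an arbitrary globally hyperbolic spacetime. They showed that these observables generate the centre of the quantum algebra and account for the failure of local covariance. We derive this theorem from two lemmas of a few lines each. The proof needs no Cauchy problem, no gauge fixing and no cohomology with causally restricted supports. We also give short proofs of their theorems on distributional initial data and on the physical gauge group.

## 1. Previous work and what is new

The main result of Sanders, Dappiaggi and Hack [SDH, Prop. 3.5, Cor. 4.7, Thms. 4.14 and 4.16] identifies the radical of the Peierls bracket with
$$\ker\big(H^p_c(\Sigma)\to H^p(\Sigma)\big),$$
where $\Sigma$ is a Cauchy surface, and draws the consequences for the quantum theory. Their proof solves the Cauchy problem in Lorenz and temporal gauge, extending [Pf]. It then identifies the observables with spacelike compact solutions and with initial data, and rewrites the bracket on $\Sigma$.

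Later work treats $U(1)$-connections [BDS, BDHS] and their higher-degree analogues [BSS], which have a larger gauge group. For spacetimes of finite type, [BDHS] and [BSS] give cohomological criteria for the injectivity of morphisms, and [BDHS] shows that no quotient restores locality. Degeneracy for Yang–Mills theory linearised at a flat connection is studied in [CMSS].

The shortest route I know through the literature to the formula above has two stages:

1. Use gauge fixing and the exact sequence of the causal propagator to identify the observables with spacelike compact solutions modulo spacelike compact gauge transformations. See [SDH, Prop. 3.3], or [BMS] for a homological version.
2. Compute de Rham cohomology with spacelike compact supports [Be, Kh].

The companion formula with timelike compact supports, stated below, needs a further argument.

**What is new** is a proof that omits both stages. We write down explicit flux observables $\Phi(a)$ and compute their bracket with every observable:
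$$\{\Phi(a),\gamma\}=\langle a,\gamma\rangle .$$
This gives both formulas for the radical. Applied to one example, it also gives the failure of locality and the no-go theorem in every degree $1\le p\le n-2$, whereas [SDH] prove the no-go theorem for $p=1$. No finiteness assumption on the topology is made, and no result of [SDH] is used.

Several ingredients are familiar. The argument of Lemma 1 appears in other forms in [DL], [SDH, Cor. 2.8] and [BDHS]. Cutting off a solution in time is the standard device behind the time-slice axiom. That electric fluxes generate shifts by flat potentials is known in the Hamiltonian theory [FMS]. Embedding one region into two spacetimes is an idea of [SDH, Rem. 3.10] and [BDHS].

Section 3 proves the main theorem. It does not depend on Sections 4 and 5, which reprove the two other principal theorems of [SDH].

## 2. Setting and statement

A *spacetime* $M$ is connected, oriented, time-oriented and globally hyperbolic, of dimension $n\ge2$ and signature $(+,-,\dots,-)$. Fix $0\le p\le n-1$.

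We write $\Omega$, $\Omega_c$ and $\mathcal D$ for smooth, compactly supported smooth, and distributional forms. The space $\Omega_{tc}$ consists of the smooth forms with timelike compact support, that is, supported between two Cauchy surfaces. Put $\langle\alpha,\beta\rangle=\int_M\alpha\wedge*\beta$, let $\delta$ be the formal adjoint of $d$, and let $\Box=d\delta+\delta d$.

### Standard facts

We use three general facts, none of which concerns Maxwell's equations.

**(F1) Splitting** [BS]. Given a smooth spacelike Cauchy surface $\Sigma$, one can write $M=\mathbb R\times\Sigma$ with metric $N^2dt^2-h_t$, so that $\Sigma=\{t=0\}$ and all slices are Cauchy surfaces.

We regard forms on $\Sigma$ as $t$-independent forms on $M$. Such a form is exact on $M$ if and only if it is exact on $\Sigma$. We fix a smooth function $\chi(t)$ equal to $0$ for $t\ll0$ and to $1$ for $t\gg0$.

**(F2) Green operators** [Bä, §§3–4]. A closed set is *past compact* if it meets every $J^-(x)$ in a compact set. The causal futures of compact sets and of Cauchy surfaces are examples. The operator $\Box$ is bijective on distributional forms with past compact support. Its inverse $G^+$ is continuous, preserves smoothness, and satisfies $\operatorname{supp}G^+u\subset J^+(\operatorname{supp}u)$. Reversing time gives $G^-$, and $\langle G^\pm u,\varphi\rangle=\langle u,G^\mp\varphi\rangle$ for $\varphi\in\Omega_c$.

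**(F3) De Rham theory** [BT, Prop. 4.7; GHV, Ch. V].

- *Poincaré lemma.* The map $a\mapsto d\chi\wedge a$ induces an isomorphism $H^p_c(\Sigma)\to H_c^{p+1}(M)$.
- *Poincaré duality.* Integration identifies $H^k(M)$ with $H_c^{n-k}(M)^*$. Thus a closed form is exact if and only if it is orthogonal to all compactly supported co-closed forms. A compactly supported closed form lies in $d\Omega_c$ if and only if it is orthogonal to all co-closed forms.

The operators $d$ and $\delta$ commute with $\Box$ and do not enlarge supports, so they commute with $G^\pm$. Expanding $u=G^\pm\Box u$ gives the identity on which everything rests:
$$G^\pm\,\delta d\,u=u-d\,G^\pm\delta u\qquad\text{if $\operatorname{supp}u$ is past }(+)\text{ or future }(-)\text{ compact.}\tag{1}$$
Put $G=G^--G^+$. Subtracting the two cases of (1) shows:
$$G\,\delta d\,\tau\ \text{ is exact if $\tau$ has timelike compact support.}\tag{2}$$
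Finally, every form $F$ equals $\Box U$ for $U=G^+(\chi F)+G^-((1-\chi)F)$. With $A=\delta U$ and $B=dU$ this reads
$$F=dA+\delta B,\qquad\text{and hence}\qquad \delta dA=\delta F.\tag{3}$$
This holds for smooth and for distributional forms.

### The theory

The space of linear observables and its Peierls bracket are
$$\mathcal O(M)=\frac{\{\alpha\in\Omega^p_c(M):\delta\alpha=0\}}{\delta d\,\Omega^p_c(M)},\qquad \{\alpha,\gamma\}=\langle\alpha,G\gamma\rangle .$$
The bracket is antisymmetric by (F2) and well defined by (2). Its radical is
$$\mathcal C(M)=\{\alpha\in\mathcal O(M):\{\alpha,\gamma\}=0\text{ for all }\gamma\}.$$
In [SDH] the observables are defined as the continuous dual of the solution space. We check in §3.4 that this dual is $\mathcal O(M)$.

A *current* is a form $j\in\delta\Omega^{p+1}(M)$. The unital $*$-algebra $\mathfrak A(M,j)$ has Hermitian generators $\mathbf A(\alpha)$, depending linearly on co-closed $\alpha\in\Omega_c^p(M)$. Its relations are
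$$[\mathbf A(\alpha),\mathbf A(\gamma)]=i\{\alpha,\gamma\}1,\qquad \mathbf A(\delta d\eta)=\langle j,\eta\rangle1\quad(\eta\in\Omega^p_c(M)).$$
Nothing is lost by taking $j$ co-exact. Otherwise (F3) gives a closed $\eta\in\Omega_c^p$ with $\langle j,\eta\rangle\ne0$, so $\delta dA=j$ has no solution and the algebra is zero.

A *morphism* $\psi:(M,j)\to(M',j')$ is an isometric open embedding that preserves both orientations, has causally convex image, and satisfies $\psi^*j'=j$. For $\alpha\in\Omega_c(M)$, the form $\psi^*G'^\pm\psi_*\alpha$ solves $\Box u=\alpha$. By causal convexity it is supported in $J^\pm(\operatorname{supp}\alpha)$, so it equals $G^\pm\alpha$. Hence $\psi_*:\mathcal O(M)\to\mathcal O(M')$ preserves brackets, and $\mathbf A(\alpha)\mapsto\mathbf A(\psi_*\alpha)$ defines a homomorphism $\mathfrak A(\psi)$.

The functor $\mathfrak A$ is *locally covariant* if every $\mathfrak A(\psi)$ is injective.

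For a closed form $a\in\Omega_c^p(\Sigma)$ define
$$\Phi(a)=\delta(d\chi\wedge a).$$
Its value on a field $A$ is $\int_M d\chi\wedge a\wedge*dA$. This is the averaged electric flux through the cycle Poincaré dual to $a$.

**Main Theorem.**

**(a)** *The map $\Phi$ induces an isomorphism*
$$\frac{\Omega^p_c(\Sigma)\cap d\Omega^{p-1}(\Sigma)}{d\Omega_c^{p-1}(\Sigma)}\ \xrightarrow{\ \cong\ }\ \mathcal C(M),\qquad\text{and}\qquad \mathcal C(M)=\frac{\delta\big(\Omega_c^{p+1}(M)\cap d\Omega^p_{tc}(M)\big)}{\delta d\,\Omega_c^p(M)} .$$

**(b)** *The centre of $\mathfrak A(M,j)$ is generated by $1$ and the $\mathbf A(\alpha)$ with $[\alpha]\in\mathcal C(M)$.*

**(c)** *For every morphism $\psi$, the kernel of $\psi_*$ on $\mathcal O(M)$ lies in $\mathcal C(M)$. The kernel of $\mathfrak A(\psi)$ is the ideal generated by the central elements*
$$\mathbf A(\delta\beta)-\langle j',\eta\rangle1,\qquad \beta\in\Omega_c^{p+1}(M),\quad\eta\in\Omega^p_c(M'),\quad\psi_*\beta=d\eta .\tag{4}$$

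**(d)** *If $1\le p\le n-2$, then $\mathfrak A$ is not locally covariant. Some morphism sends a central element to a non-central one, so the centres cannot be divided out functorially. Indeed, no quotient of $\mathfrak A$ by proper ideals is locally covariant. If $p=0$ or $p=n-1$, then $\mathfrak A$ is locally covariant.*

The vanishing of (4) in $M'$ is Gauss' law: a flux measured in $M$ equals the charge it encloses in $M'$.

Two points in [SDH, Thm. 4.14] are made precise here. That theorem says the kernel is "contained in the algebra generated by" the degenerate observables. Since the kernel is an ideal, this must be read as "generated by elements of that algebra", as in its proof. Also, the counterexamples in that proof cover $1\le p\le n-2$, and (d) shows that this range is exact.

## 3. Proof of the Main Theorem

### 3.1 The radical

**Lemma 1.** *The map $\delta:H_c^{p+1}(M)\to\mathcal O(M)$ is injective, and its image contains $\mathcal C(M)$.*

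*Proof.* Let $\beta\in\Omega^{p+1}_c$ be closed, with $\delta\beta=\delta d\eta$ for some $\eta\in\Omega_c^p$. Then $\beta-d\eta$ is closed and co-closed, so $\Box$ annihilates it. It has compact support, so it vanishes by (F2).

Now let $[\alpha]\in\mathcal C(M)$. For all $\zeta\in\Omega_c^{p+1}$ we have $0=\{\delta\zeta,\alpha\}=\langle\zeta,dG\alpha\rangle$. Hence
$$\beta:=dG^+\alpha=dG^-\alpha .$$
This closed form is supported in the compact set $J^+(\operatorname{supp}\alpha)\cap J^-(\operatorname{supp}\alpha)$. By (1), $\delta\beta=G^+\delta d\alpha=\alpha$. ∎

**Lemma 2.** *For closed $a\in\Omega_c^p(\Sigma)$ and co-closed $\gamma\in\Omega_c^p(M)$, we have $\{\Phi(a),\gamma\}=\langle a,\gamma\rangle$.*

*Proof.* Since $a$ is closed,
$$\Phi(a)=\delta d(\chi a)=\delta d\big((\chi-1)a\big).$$
The support of $\chi a$ is past compact and that of $(\chi-1)a$ is future compact. By (1), modulo exact forms,
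$$G\Phi(a)\equiv(\chi-1)a-\chi a=-a .$$
Exact forms are orthogonal to $\gamma$, so $\{\Phi(a),\gamma\}=-\langle G\Phi(a),\gamma\rangle=\langle a,\gamma\rangle$. ∎

**Proof of (a).** By Lemma 1 and the Poincaré lemma, $\Phi:H^p_c(\Sigma)\to\mathcal O(M)$ is injective and its image contains $\mathcal C(M)$. By Lemma 2 and Poincaré duality, $\Phi(a)$ lies in $\mathcal C(M)$ if and only if $a$ is exact. This is the first formula.

If $a=db$, then $d\chi\wedge a=d\tau$ with $\tau=-d\chi\wedge b\in\Omega^p_{tc}$. This gives the inclusion "$\subset$" in the second formula. The inclusion "$\supset$" follows from (2). ∎

### 3.2 The centre and the kernels

By (3) there is a smooth $A_0$ with $\delta dA_0=j$. The shifted generators $\mathbf A(\alpha)-\langle A_0,\alpha\rangle1$ satisfy the relations with $j=0$. They therefore present $\mathfrak A(M,j)$ as the algebra of canonical commutation relations over $\mathcal O(M)$.

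By the Poincaré–Birkhoff–Witt theorem, symmetric ordering identifies this algebra, as a vector space, with the complex polynomial algebra $\operatorname{Sym}\mathcal O(M)$. Under this identification:

- the commutator with $v\in\mathcal O(M)$ is the derivation extending $w\mapsto i\{v,w\}$;
- multiplication by an element of $\mathcal C(M)$ is ordinary multiplication of polynomials.

**Proof of (b).** Any element $f$ is a polynomial, with coefficients in $\operatorname{Sym}\mathcal C(M)$, in finitely many $w_1,\dots,w_m$ that are linearly independent modulo $\mathcal C(M)$. The functionals $\{\cdot,w_l\}$ are then linearly independent. So there are $v_1,\dots,v_m$ for which $(\{v_k,w_l\})$ is the identity matrix, and $[v_k,f]=i\,\partial f/\partial w_k$. Hence a central $f$ lies in $\operatorname{Sym}\mathcal C(M)$. The converse is clear. ∎

**Proof of (c).** Since $\psi_*$ preserves brackets, its kernel $K$ lies in $\mathcal C(M)$. Lemma 1, applied to $M$ and to $M'$, then gives
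$$K=\delta\,\ker\big(H_c^{p+1}(M)\to H_c^{p+1}(M')\big).\tag{5}$$
Choose a solution $A_0'$ on $M'$ and use $A_0=\psi^*A_0'$ on $M$. Then $\mathfrak A(\psi)$ becomes $\operatorname{Sym}(\psi_*)$, whose kernel is the polynomial ideal generated by $K$. As $K\subset\mathcal C(M)$, this is also the ideal that $K$ generates in $\mathfrak A(M,j)$.

If $\psi_*\beta=d\eta$, then $\langle A_0,\delta\beta\rangle=\langle A_0',\delta d\eta\rangle=\langle j',\eta\rangle$. So the shifted generator belonging to $\delta\beta$ is the element (4). ∎

### 3.3 Locality

**Proof of (d).** If $p=0$, then $\mathcal C(M)=0$ by (a), so $K=0$. If $p=n-1$, integration identifies both groups in (5) with $\mathbb R$, compatibly with $\psi_*$, so again $K=0$. In both cases every $\mathfrak A(\psi)$ is injective.

Let $1\le p\le n-2$ and $q=n-1-p$. With $B^p$ the closed ball, the connected manifold $V=B^p\times S^q$ embeds into
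$$X_1=S^{n-1}\qquad\text{and}\qquad X_2=S^p\times S^q .$$
In $X_1$ it is a tube around a standard $S^q$. In $X_2$ it comes from a disc in $S^p$. Choose Riemannian metrics $h_i$ and orientations on the $X_i$ that agree on $V$, and let $M_i=(\mathbb R\times X_i,\,dt^2-h_i)$.

The interior of $\{0\}\times V$ has the same Cauchy development in both spacetimes, namely
$$M=\{(t,x):x\in V,\ |t|<\operatorname{dist}(x,\partial V)\}.$$
With all currents zero, the inclusions $\psi_i:M\to M_i$ are morphisms.

Let $a$ be the pull-back to $V$ of a $p$-form of integral $1$ supported in the interior of $B^p$. Choose $\chi$ with $d\chi$ supported so close to $t=0$ that $\alpha=\delta(d\chi\wedge a)$ has compact support in $M$.

- On $X_1$ the form $a$ is exact, since $H^p(S^{n-1})=0$. As $X_1$ is compact, $\psi_{1*}\alpha=\Phi(a)$ is zero in $\mathcal O(M_1)$. By (c), $\mathbf A(\alpha)$ is central and is annihilated by $\mathfrak A(\psi_1)$.
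- On $X_2$ the form $a$ is not exact, since its integral over $S^p\times\{\mathrm{pt}\}$ is nonzero. By Lemma 2 and Poincaré duality, some $\gamma$ satisfies $[\mathbf A(\psi_{2*}\alpha),\mathbf A(\gamma)]=i1$.

Thus $\mathfrak A(\psi_2)$ sends the central element $\mathbf A(\alpha)$ to a non-central one. In particular $\mathbf A(\alpha)\neq0$, so $\mathfrak A(\psi_1)$ is not injective.

In a locally covariant quotient, the first item forces $\mathbf A(\alpha)=0$. The second then forces $1=0$ on $M_2$. ∎

### 3.4 Agreement with the definition of observables in [SDH]

**Lemma 3.** *$\mathcal O(M)$ is the continuous dual of $\{A\in\mathcal D^p(M):\delta dA=0\}/d\mathcal D^{p-1}(M)$.*

*Proof.* By Hahn–Banach, every continuous functional has the form $\langle\cdot,\alpha\rangle$ with $\alpha\in\Omega_c^p$. Vanishing on exact forms means $\delta\alpha=0$. Elements of $\delta d\Omega_c^p$ give the zero functional.

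Conversely, suppose $\alpha$ annihilates all solutions. For co-closed $\gamma\in\Omega_c^p$, the form $G\gamma$ is a solution, so $[\alpha]\in\mathcal C(M)$. By Lemma 1, $\alpha=\delta\beta$ with $\beta\in\Omega_c^{p+1}$ closed.

Given a co-closed $F\in\Omega^{p+1}$, write $F=dA+\delta B$ as in (3). Then $\delta dA=0$, so
$$\langle\beta,F\rangle=\langle\alpha,A\rangle+\langle d\beta,B\rangle=0 .$$
By Poincaré duality $\beta\in d\Omega_c^p$, and therefore $\alpha\in\delta d\Omega_c^p$. ∎

## 4. The Cauchy problem

Identity (1) also gives the well-posedness theorem [SDH, Thm. 2.22]. We replace $\chi$ by the Heaviside function $\theta(t)$ and use the classical device of turning initial data into a surface source.

Let $\nu$ be the future unit normal of $\Sigma$, let $\mu=N^{-1}\theta'(t)$ be its surface measure, and let $\delta_\Sigma$ be the codifferential of the Riemannian metric $h_0$. Call a distributional form *regular* if its wave front set avoids the conormal bundle of $\Sigma$. We use these standard facts [Hö, §§8.2–8.3 and Thm. 2.3.5]:

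- Regular forms can be restricted to $\Sigma$ and multiplied by $\theta$, and the usual rules of calculus apply.
- If $\Box A$ is smooth, then $A$ is regular, because $\Sigma$ is non-characteristic.
- A distribution supported in $\Sigma$ is locally a unique finite sum $\sum_{k\ge1}w_k(x)\theta^{(k)}(t)$.

The *data* of a regular $A$ are its pull-back $a$ to $\Sigma$ and $E=\iota_\nu dA|_\Sigma$.

As in [SDH], the data $([a],E)$ of a class of solutions are read off from a co-closed representative. Such a representative exists by (3), and it is regular because it satisfies $\Box A=j$. Two of them differ by some $d\lambda$, where $\lambda$ can again be chosen co-closed. Then $\Box\lambda=0$, so $\lambda$ is regular, and the two representatives give the same $([a],E)$.

**Theorem 2.** *Let $j\in\Omega^p(M)$, $[a]\in\mathcal D^p(\Sigma)/d\mathcal D^{p-1}(\Sigma)$ and $E\in\mathcal D^p(\Sigma)$. At most one class $[A]\in\mathcal D^p(M)/d\mathcal D^{p-1}(M)$ solves $\delta dA=j$ with data $([a],E)$. It exists if and only if*
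$$\delta j=0\qquad\text{and}\qquad\delta_\Sigma E=\iota_\nu j|_\Sigma,\tag{6}$$
*and it depends continuously on $(j,[a],E)$.*

*Proof.* For regular $A$ with data $(a,E)$, the product rule gives
$$\delta d(\theta A)=\theta\,\delta dA+s(a,E),\qquad s(a,E):=\delta(d\theta\wedge a)-E\mu .\tag{7}$$
For arbitrary $(j,a,E)$ put
$$j_+=\theta j+s(a,E),\qquad j_-=j-j_+,\qquad \hat A=G^+j_++G^-j_- .$$
Here $j_\pm$ is supported in $\{\pm t\ge0\}$, and $\hat A$ depends continuously on $(j,a,E)$ by (F2). Replacing $a$ by $a+db$ changes $\hat A$ by $G\delta d(d\theta\wedge b)$, which is exact by (2). So $[\hat A]$ is a continuous function of $(j,[a],E)$.

*Uniqueness.* If $A$ is a regular solution with data $(a,E)$, then (7) gives $\delta d(\theta A)=j_+$ and $\delta d((1-\theta)A)=j_-$. By (1), $[A]=[\hat A]$.

*The constraint.* Integration by parts on $\Sigma$, where the spacetime metric restricts to $-h_0$, gives $\delta(E\mu)=-(\delta_\Sigma E)\mu$. Hence
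$$\delta j_+=\theta\,\delta j+(\delta_\Sigma E-\iota_\nu j)\mu .$$
So (6) says exactly that $j$ and $j_+$ are co-closed. This is necessary, because for a solution both lie in the image of $\delta d$.

*Existence.* Assume (6). Then both $G^\pm j_\pm$ are co-closed. So $\delta\hat A=0$ and $\delta d\hat A=\Box\hat A=j$, and $\hat A$ is regular. It remains to identify its data $(\hat a,\hat E)$.

The distribution $w=\theta\hat A-G^+j_+$ is supported in $\Sigma$, and
$$\Box w=\big(\Box(\theta\hat A)-\theta\,\Box\hat A\big)-s(a,E)$$
involves only $\theta'$ and $\theta''$. If $w$ locally had a nonzero top term $w_k\theta^{(k)}$, then $\Box w$ would have top term $-N^{-2}w_k\theta^{(k+2)}$, with $k+2\ge3$. Hence $w=0$.

It follows that $\delta d(\theta\hat A)=\delta dG^+j_+=j_+$, so $s(\hat a,\hat E)=s(a,E)$ by (7). The coefficient of $\theta''$ in $s(a,E)$ is $-N^{-2}a$. Therefore $\hat a=a$, and then $\hat E=E$. ∎

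## 5. The physical gauge group

The choice of exact forms as gauge transformations is motivated by [SDH, Thm. 2.10]. We keep their idea of moving a loop into a simply connected spacetime. Their spacetime deformation argument turns out to be unnecessary.

Call a family of subgroups $\mathcal G(M)\subset C^\infty(M,U(1))$ *admissible* if, for every morphism $\psi:M\to M'$ with zero currents, $\psi^*\mathcal G(M')$ is a dense subgroup of $\mathcal G(M)$. The topology is that of locally uniform convergence of all derivatives.

**Theorem 3.** *There is a largest admissible family. For $n\ge3$ it is $M\mapsto\{e^{if}:f\in C^\infty(M,\mathbb R)\}$.*

*Proof.* The groups generated by all admissible families form an admissible family, because multiplication is continuous. This family is the largest. The exponentials are admissible, because those with compactly supported $f$ are dense among them and extend along every morphism.

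Let $n\ge3$ and let $\mathcal G$ be admissible. Suppose $\lambda\in\mathcal G(M)$ is not an exponential. Since $M$ deformation retracts onto $\Sigma$, the map $\lambda$ has nonzero winding number along some closed edge path of a smooth triangulation of $\Sigma$. Splitting this path into simple cycles and rounding corners gives an embedded circle $c\subset\Sigma$ with nonzero winding number.

As $\Sigma$ is orientable, $c$ has a neighbourhood diffeomorphic to $S^1\times\mathbb R^{n-2}$, which we embed in $S^{n-1}$. Using a cut-off, give $M'=\mathbb R\times S^{n-1}$ a metric $N'^2dt^2-h'_t$ that equals the metric of $M$ on a neighbourhood $W$ of $\{0\}\times c$ and is the standard static metric outside a compact set. Then $M'$ is globally hyperbolic. Orient it compatibly with $M$.

Near $\{0\}\times c$, causal curves have bounded coordinate speed. So for small $\varepsilon$, in either spacetime, causal curves in $\{|t|\le\varepsilon\}$ that meet $\{\pm\varepsilon\}\times c$ stay in $W$. The open, causally convex set
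$$I^+(\{-\varepsilon\}\times c)\cap I^-(\{\varepsilon\}\times c)$$
is therefore the same in $M$ and in $M'$. Its component $U$ containing $\{0\}\times c$ is a spacetime with morphisms into both.

By admissibility, $\lambda|_U$ is a limit of restrictions of maps $M'\to U(1)$. All of these have winding number zero along $c$, since $M'$ is simply connected. The winding number is continuous, so this is a contradiction. ∎

## References

- [Bä] C. Bär, *Green-hyperbolic operators on globally hyperbolic spacetimes*, Commun. Math. Phys. 333 (2015); arXiv:1310.0738.
- [BDHS] M. Benini, C. Dappiaggi, T.-P. Hack, A. Schenkel, *A C\*-algebra for quantized principal U(1)-connections on globally hyperbolic Lorentzian manifolds*, arXiv:1307.3052.
- [BDS] M. Benini, C. Dappiaggi, A. Schenkel, *Quantized Abelian principal connections on Lorentzian manifolds*, arXiv:1303.2515.
- [Be] M. Benini, *Optimal space of linear classical observables for Maxwell k-forms via spacelike and timelike compact de Rham cohomologies*, arXiv:1401.7563.
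- [BMS] M. Benini, G. Musante, A. Schenkel, *Green hyperbolic complexes on Lorentzian manifolds*, arXiv:2207.04069.
- [BS] A. N. Bernal, M. Sánchez, *Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions*, Lett. Math. Phys. 77 (2006) 183–197.
- [BSS] C. Becker, A. Schenkel, R. J. Szabo, *Differential cohomology and locally covariant quantum field theory*, arXiv:1406.1514.
- [BT] R. Bott, L. W. Tu, *Differential Forms in Algebraic Topology*, Springer, 1982.
- [CMSS] B. Costeri, S. Murro, G. Schmid, R. D. Singh, *Hadamard states for Yang-Mills theory linearised around flat connections on globally hyperbolic spacetimes*, arXiv:2611.36171.
- [DL] C. Dappiaggi, B. Lang, *Quantization of Maxwell's equations on curved backgrounds and general local covariance*, Lett. Math. Phys. 101 (2012) 265–287.
- [FMS] D. S. Freed, G. W. Moore, G. Segal, *The uncertainty of fluxes*, Commun. Math. Phys. 271 (2007).
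- [GHV] W. Greub, S. Halperin, R. Vanstone, *Connections, Curvature, and Cohomology*, Vol. I, Academic Press, 1972.
- [Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1990.
- [Kh] I. Khavkine, *Cohomology with causally restricted supports*, arXiv:1404.1932.
- [Pf] M. J. Pfenning, *Quantization of the Maxwell field in curved spacetimes of arbitrary dimension*, Class. Quantum Grav. 26 (2009) 135017.
- [SDH] K. Sanders, C. Dappiaggi, T.-P. Hack, *Electromagnetism, local covariance, the Aharonov-Bohm effect and Gauss' law*, Commun. Math. Phys. 328 (2014); arXiv:1211.6420. Numbering follows the version of 25 March 2014.
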